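# Full-sequence second-order convergence of trust-region methods with random models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandeira, Scheinberg and Vicente (2014) studied a trust-region method whose models are accurate with probability at least 1/2. They proved that a *subsequence* of its iterates drives the second-order criticality measure $\sigma$ to zero, and conjectured that the whole sequence does. We prove the conjecture in a sharp quantitative form. Almost surely, $\sum_k\sigma(X_k)^3<\infty$ if the probability exceeds 1/2, and $\sum_k\sigma(X_k)^6<\infty$ if it equals 1/2. Neither exponent can be lowered. The same method gives full-sequence convergence of probabilistic direct search and resolves the boundary case left open by Huang and Zhang (2026).

## 1. Problems and results

Fix contraction and expansion factors $0<\theta<1<\gamma$, and put
$$A=\ln(\gamma/\theta),\qquad p_0=\frac{\ln(1/\theta)}{A}.$$
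Thus $p_0=1/2$ when $\theta=1/\gamma$. The $\sigma$-algebra $\mathcal F_k$ describes the history before iteration $k$. The iterate $X_k$ and the radius $\Delta_k$ are $\mathcal F_k$-measurable, and $X_0,\Delta_0$ are deterministic.

### 1.1 The trust-region method

For a vector $g$ and a symmetric matrix $H$, let
$$\sigma(g,H)=\max\{\|g\|,-\lambda_{\min}(H)\},\qquad 
\tau(g,H)=\max\Big\{\frac{\|g\|}{\max\{1,\|H\|\}},-\lambda_{\min}(H)\Big\}.$$
For an objective $f:\mathbb R^d\to\mathbb R$, write $\sigma(x)=\sigma(\nabla f(x),\nabla^2f(x))$, and define $\tau(x)$ likewise. Then $0\le\tau\le\sigma$, and both vanish exactly at the second-order stationary points.

**Algorithm TR** ([1], where $\theta=1/\gamma$). Fix $\eta_1\in(0,1)$, $\eta_2>0$, $\kappa\in(0,1]$ and $0<\Delta_0\le\Delta_{\max}<\infty$. At iteration $k$:

1. Draw a quadratic model $Q_k$, with gradient $g_k$ and Hessian $H_k$ at $X_k$.
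2. Compute $s_k$ with $\|s_k\|\le\Delta_k$ and
$$\mathrm{pred}_k:=Q_k(X_k)-Q_k(X_k+s_k)\ge\frac\kappa2\max\Big\{\|g_k\|\min\Big\{\frac{\|g_k\|}{\|H_k\|},\Delta_k\Big\},\,-\lambda_{\min}(H_k)\Delta_k^2\Big\}.$$
The quotient is read as $+\infty$ if $H_k=0$.
3. Call the iteration *successful* if
$$f(X_k)-f(X_k+s_k)\ge\eta_1\mathrm{pred}_k\quad\text{and}\quad\tau(g_k,H_k)\ge\eta_2\Delta_k.$$
In that case set $X_{k+1}=X_k+s_k$ and $\Delta_{k+1}=\min\{\gamma\Delta_k,\Delta_{\max}\}$. Otherwise set $X_{k+1}=X_k$ and $\Delta_{k+1}=\theta\Delta_k$.

Fix $\kappa_e>0$. The model $Q_k$ is *fully quadratic* if, on the ball $B(X_k,\Delta_k)$,
$$|f-Q_k|\le\kappa_e\Delta_k^3,\qquad\|\nabla f-\nabla Q_k\|\le\kappa_e\Delta_k^2,\qquad\|\nabla^2f-H_k\|\le\kappa_e\Delta_k.$$
The models are *$p$-accurate* if $\mathbb P(Q_k\text{ is fully quadratic}\mid\mathcal F_k)\ge p$ for every $k$. No independence is assumed, and inaccurate models may be arbitrary.

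**Assumption F.** The function $f$ is bounded below. It is $C^2$ on a neighbourhood of the set $\bigcup_{f(x)\le f(X_0)}B(x,\Delta_{\max})$, and its Hessian is bounded and Lipschitz on that set.

### 1.2 What was known

For $p\ge1/2$, Bandeira, Scheinberg and Vicente [1] proved that $\nabla f(X_k)\to0$ almost surely for the first-order version of the method. For Algorithm TR they obtained only $\liminf_k\tau(X_k)=0$. They left the following open [1, §5].

> **Conjecture.** If $\theta=1/\gamma$ and the models are $\frac12$-accurate, then $\tau(X_k)\to0$ almost surely.

The first-order proof does not extend. Where the gradient exceeds $\varepsilon$, a good step gains about $\varepsilon\Delta_k$, so the path has finite length there. A negative-curvature step gains only about $\varepsilon\Delta_k^2$, which gives no bound on length.

For deterministic models, full-sequence second-order results are classical [6, §6.6], [7]. For random models, later work bounds the *first* hitting time $T_\varepsilon=\min\{k:\sigma(X_k)<\varepsilon\}$.

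- For $p>p_0$, Gratton, Royer, Vicente and Zhang [10] proved $T_\varepsilon=O(\varepsilon^{-3})$ with overwhelming probability.
- Bounds of the same order hold in expectation for related methods with noisy function values [2, 3].
- The stochastic trust-region SQP analysis in [8] gives a full limit for the first-order residual, but only a lower limit for the negative curvature.

These results do not prevent the iterates from returning infinitely often to a set of saddle points. To my knowledge the conjecture has remained open, and no rate was known at $p=p_0$.

### 1.3 New results

Let $N_\varepsilon=\#\{k\ge0:\sigma(X_k)\ge\varepsilon\}$ count *all* iterates of the infinite run that are not $\varepsilon$-critical. Clearly $T_\varepsilon\le N_\varepsilon$.

**Theorem 1.** *Let Assumption F hold, and let the models be $p$-accurate with $p\ge p_0$. Then $\sigma(X_k)\to0$ almost surely. In particular the conjecture is true, and almost surely every accumulation point is second-order stationary.*

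*More precisely, there are $C,c>0$, depending only on $f$, $X_0$, $\kappa_e$ and the algorithm's parameters, such that the following hold for all $\varepsilon>0$ and $n\ge1$.*

*(a) Almost surely $\sum_k\sigma(X_k)^6<\infty$, and $\mathbb P(N_\varepsilon>n)\le C\varepsilon^{-3}n^{-1/2}$.*

*(b) If $p>p_0$, then $\mathbb E\sum_k\sigma(X_k)^3\le C/(p-p_0)$, and*
$$\mathbb P(N_\varepsilon\ge n)\le e^{-c(p-p_0)^2n}\qquad\text{whenever } n\ge \frac{C\varepsilon^{-3}}{p-p_0}.$$

Part (b) extends the known $O(\varepsilon^{-3})$ bound from $T_\varepsilon$ to $N_\varepsilon$. Dominated convergence also gives $N_\varepsilon=o(\varepsilon^{-6})$ almost surely in (a), and $\mathbb EN_\varepsilon=o(\varepsilon^{-3})$ in (b).

The exponents 3 and 6 are optimal, even for $T_\varepsilon$.

**Theorem 2.** *Let $\theta=1/\gamma$, and fix $\kappa_e$ and the other parameters arbitrarily. There exist a function $f\in C^\infty(\mathbb R^2)$, bounded together with each of its derivatives, a starting point, and $p$-accurate models for each $p$, such that Algorithm TR with exact subproblem solutions almost surely satisfies:*

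*(a) $\sigma(X_k)\ge k^{-1/3-o(1)}$ for every $p$;*

*(b) $\sigma(X_k)\ge k^{-1/6-o(1)}$ if $p=1/2$;*

*(c) $X_k$ converges to a nonstationary point if $p<1/2$.*

The new part is (b). Parts (a) and (c) parallel [5] and [11], and come from the same example.

Our second application is **probabilistic direct search** [9]. Let $\rho:(0,\infty)\to(0,\infty)$ be nondecreasing with $\rho(\alpha)=o(\alpha)$ as $\alpha\to0$. Iteration $k$ draws a finite set $D_k$ of unit vectors. If some $v\in D_k$ satisfies
$$f(X_k)-f(X_k+\Delta_kv)>\rho(\Delta_k),$$
the method moves to such a point and sets $\Delta_{k+1}=\gamma\Delta_k$. Otherwise it stays and sets $\Delta_{k+1}=\theta\Delta_k$.

In the standard implementation, *uniform polling*, $D_k$ consists of $m$ independent uniform directions, independent of $\mathcal F_k$. Put
$$m_*=\log_2\Big(1-\frac{\ln\theta}{\ln\gamma}\Big).$$
Gratton et al. [9] proved that $\liminf_k\|\nabla f(X_k)\|=0$ almost surely if $m>m_*$. More generally, they proved this if, for some $\kappa_0>0$ and all $k$,
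$$\mathbb P\big(\exists v\in D_k:\ -v^\top\nabla f(X_k)\ge\kappa_0\|\nabla f(X_k)\|\ \big|\ \mathcal F_k\big)\ge p_0.\tag{1}$$
Huang and Zhang [11] proved non-convergence for $m<m_*$, and point out that neither theory covers $m=m_*$. This boundary case includes the simplest version of the method: one direction, doubling on success and halving on failure.

**Theorem 3.** *Consider probabilistic direct search, with $f$ bounded below and $\nabla f$ Lipschitz.*

*(a) Under (1), or under uniform polling with $m>m_*$, $\nabla f(X_k)\to0$ almost surely.*

*(b) Under uniform polling with $m=m_*$, the same holds if $\rho(\alpha)\ln(1/\alpha)/\alpha\to0$ as $\alpha\to0$.*

*(c) Under uniform polling with $m=m_*$ and $d\ge2$, suppose instead that $\liminf_{\alpha\to0}\rho(\alpha)\ln(1/\alpha)/\alpha>0$. Then there is a strictly convex, coercive $f$ in this class for which, from every nonstationary $X_0$ and every $\Delta_0$, the iterates converge to a nonstationary point with positive probability.*

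*(d) Under uniform polling with $\rho(\alpha)=c\alpha^2$, we have $\sum_k\|\nabla f(X_k)\|^4<\infty$ almost surely if $m=m_*$, and $\mathbb E\sum_k\|\nabla f(X_k)\|^2<\infty$ if $m>m_*$.*

So the answer in the boundary case depends on $\rho$. The method converges for every power $\rho(\alpha)=c\alpha^s$ with $s>1$.

### 1.4 Method

The starting point is the argument by which Manns [13, §4] removes radius resets from a deterministic trust-region method in metric spaces. He starts at a noncritical iterate with a tiny radius and follows the ensuing run of radius doublings. The distance covered is a geometric sum, comparable to the last radius. Hence the criticality measure cannot collapse before the radius has become large. Radius growth is also used in [6, §6.6] and [7].

With random models, failures keep interrupting such runs, and at $p=p_0$ the logarithm of the radius may have no upward drift at all. The radius itself, however, still grows geometrically *in expectation*. This preserves the geometric-sum estimate (§2). Section 3 makes the argument quantitative with a potential function.

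The test functions $\sqrt u$ and $1/u$ below are of Lamperti's type [12]. Proposition 5(a) is modelled on weak-type inequalities for martingale square functions [4].

## 2. Random runs of expansions

In §§2–3, $(\Delta_k)$ is any positive adapted process with $\Delta_0$ deterministic and
$$\theta\Delta_k\le\Delta_{k+1}\le\gamma\Delta_k.$$
Let $\Lambda_k=\gamma$ if $\Delta_{k+1}=\gamma\Delta_k$, and $\Lambda_k=\theta$ otherwise. Put $\pi_k=\mathbb P(\Lambda_k=\gamma\mid\mathcal F_k)$. Then
$$\Delta_{k+1}\ge\Lambda_k\Delta_k,\qquad|\ln\Lambda_k|\le A,\qquad\mathbb E[\ln\Lambda_k\mid\mathcal F_k]=(\pi_k-p_0)A.\tag{2}$$
Since $p_0\ln\gamma+(1-p_0)\ln\theta=0$, strict convexity of the exponential gives
$$p_0\gamma^b+(1-p_0)\theta^b>1\qquad\text{for all } b>0.\tag{3}$$

**Proposition 4.** *Let $r_k\ge0$ be adapted, with $r_{k+1}\ge r_k-L\Delta_k$ for a constant $L>0$. Suppose that for all $\varepsilon,\eta>0$ there is $\delta\in(0,1)$ such that, for every $k$,*
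$$\pi_k\ge p_0-\frac{\eta}{\ln(1/\Delta_k)}\qquad\text{on }\{r_k\ge\varepsilon,\ \Delta_k\le\delta\}.$$
*Then $r_k\to0$ almost surely on the event $\{\Delta_k\to0\}$.*

*Proof.* Fix $\varepsilon>0$ and write $u_k=\ln(1/\Delta_k)$.

*Step 1: drift estimates.* We claim that there are $c>0$ and $\delta_0\in(0,e^{-A})$ such that, on $\{r_k\ge\varepsilon,\ \Delta_k\le\delta_0\}$,
$$\mathbb E[\Delta_{k+1}\mid\mathcal F_k]\ge(1+c)\Delta_k,\qquad\mathbb E[\sqrt{u_{k+1}}\mid\mathcal F_k]\le\sqrt{u_k}.\tag{4}$$
The first inequality follows from the hypothesis and (3) with $b=1$, once $\delta_0$ is small.

For the second, Taylor's formula gives
$$\sqrt{u-z}\le\sqrt u-\frac{z}{2\sqrt u}-\frac{z^2}{24u^{3/2}}\qquad\text{for }|z|\le A<u.$$
We have $0<u_{k+1}\le u_k-\ln\Lambda_k$ and $|\ln\Lambda_k|\ge A_0:=\min\{\ln\gamma,\ln(1/\theta)\}$. By (2) and the hypothesis,
$$\mathbb E[\sqrt{u_{k+1}}\mid\mathcal F_k]\le\sqrt{u_k}+\Big(\frac{\eta A}2-\frac{A_0^2}{24}\Big)u_k^{-3/2}.$$
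Taking $\eta=A_0^2/(12A)$ proves (4).

*Step 2: a run covers little distance.* Fix $\delta\in(0,\delta_0]$ and an integer $N$. Define the stopping times
$$\nu=\inf\{k\ge N:r_k\ge2\varepsilon,\ \Delta_k\le\delta\},\qquad\nu'=\inf\{k\ge\nu:r_k<\varepsilon\text{ or }\Delta_k>\delta\}.$$
The indicator $I_k=\mathbf 1\{\nu\le k<\nu'\}$ is $\mathcal F_k$-measurable. By (4) and telescoping,
$$c\,\mathbb E\sum_{k<n}I_k\Delta_k\le\mathbb E\sum_{k<n}I_k(\Delta_{k+1}-\Delta_k)\le\gamma\delta.$$
Hence $\ell:=\sum_kI_k\Delta_k$ satisfies $\mathbb E\ell\le\gamma\delta/c$.

*Step 3: a run ends.* On $\{\nu=j\}$, the process $(\sqrt{u_{k\wedge\nu'}})_{k\ge j}$ is a nonnegative supermartingale, so it is almost surely bounded. If also $\nu'=\infty$, the radii therefore stay bounded away from zero, and $\ell=\infty$. By Step 2 this has probability zero. So $\nu'<\infty$ almost surely on $\{\nu<\infty\}$.

*Step 4: conclusion.* Consider the event
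$$B_N=\{r_k\ge2\varepsilon\text{ infinitely often, and }\Delta_k\le\delta\text{ for all }k\ge N\}.$$
Almost surely on $B_N$, both stopping times are finite and $r_{\nu'}<\varepsilon$. Thus $L\ell\ge r_\nu-r_{\nu'}>\varepsilon$, and Markov's inequality gives $\mathbb P(B_N)\le L\gamma\delta/(c\varepsilon)$.

The events $B_N$ increase with $N$, so
$$\mathbb P(r_k\ge2\varepsilon\text{ infinitely often},\ \Delta_k\to0)\le\frac{L\gamma\delta}{c\varepsilon}.$$
Let $\delta\to0$, and then take a union over rational $\varepsilon>0$. ∎

**Remark (metric spaces).** As in [13], lower semicontinuity suffices for a statement about accumulation points. Let $X_k$ lie in a metric space, with $\operatorname{dist}(X_k,X_{k+1})\le\Delta_k$. Suppose $\pi_k\ge p_0$ whenever $\Delta_k<b(X_k)$, where $b\ge0$ is lower semicontinuous. The function $r(x)=\inf_y\{b(y)+\operatorname{dist}(x,y)\}$ is 1-Lipschitz, is at most $b$, and has the same zeros as $b$. Proposition 4 applied to $r(X_k)$ shows that, almost surely on $\{\Delta_k\to0\}$, $b$ vanishes at every accumulation point.

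## 3. From summable radii to summable criticality

**Proposition 5.** *Let $r_k\ge0$ be adapted, with $r_0$ deterministic. Suppose that, for constants $K,L>0$ and $p\in[p_0,1]$,*
$$r_{k+1}\le r_k+L\Delta_k,\qquad\text{and}\qquad\pi_k\ge p-K\frac{\Delta_k}{r_k}\ \text{ on }\{r_k>0\}.\tag{5}$$
*Let $q>0$, and suppose $\mathbb E\sum_k\Delta_k^q\le S<\infty$. Put*
$$\mu=(p-p_0)A,\qquad M=S+r_0^q\big(1+\ln^+(r_0/\Delta_0)\big).$$
*There is a constant $C$, depending only on $\theta,\gamma,K,L,q$, such that:*

*(a) $\mathbb P\big(\sum_kr_k^{2q}>y^2\big)\le CM/y$ for all $y>0$.*

*(b) If $\mu>0$, then $\mathbb E\sum_kr_k^q\le CM/\mu$.*

*(c) If $\mu>0$ and $\sum_k\Delta_k^q\le S$ almost surely, then for all $\varepsilon>0$ and $n\ge CM/(\mu\varepsilon^q)$,*
$$\mathbb P\big(\#\{k:r_k\ge\varepsilon\}\ge n\big)\le\exp\Big(-\frac{\mu^2n}{16A^2}\Big).$$

*Proof.* All auxiliary constants depend only on $\theta,\gamma,K,L,q$. Define
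$$h(t)=\begin{cases}0,&0\le t\le1,\\ \ln t+1-t^{-1/2},&t\ge1,\end{cases}\qquad V(r,\Delta)=r^qh(r/\Delta).$$
The logarithm measures the number of expansions needed to bring $\Delta$ up to $r$. The term $-t^{-1/2}$ supplies a drift in the critical case $\mu=0$.

The function $V$ is nonnegative, nondecreasing in $r$, and nonincreasing in $\Delta$. Write $V_k=V(r_k,\Delta_k)$ and $t_k=r_k/\Delta_k$. Each $V_k$ is a bounded random variable, $V_0\le M$, and
$$V_{k+1}\le V(r_k+L\Delta_k,\Lambda_k\Delta_k).\tag{6}$$

*Iterations with large $t_k$.* Let $t\ge t_*:=\max\{\gamma,e,L\}$ and $\lambda\in\{\theta,\gamma\}$. We have $h'(s)\le2/s$ for $s>1$, $h(t/\lambda)=O(\ln t)$, and $(1+L/t)^q=1+O(1/t)$. Therefore, for a suitable $C_1$,
$$(1+L/t)^q\,h\Big(\frac{t+L}\lambda\Big)\le h(t/\lambda)+C_1\frac{\ln t}t=h(t)-\xi(t,\lambda),$$
where
$$\xi(t,\lambda)=\ln\lambda+\frac{\sqrt\lambda-1}{\sqrt t}-C_1\frac{\ln t}t.$$
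By (3), $\omega:=p_0\sqrt\gamma+(1-p_0)\sqrt\theta-1$ is positive. The difference $\xi(t,\gamma)-\xi(t,\theta)$ is positive and bounded. So (5) gives, on $\{t_k\ge t_*\}$,
$$\mathbb E[\xi(t_k,\Lambda_k)\mid\mathcal F_k]\ge\mu+\frac\omega{\sqrt{t_k}}-C_2\frac{\ln t_k}{t_k}.$$

Choose $T\ge t_*$ so large that, for all $t\ge T$ and $\lambda\in\{\theta,\gamma\}$,
$$\frac\omega{\sqrt t}\ge C_2\frac{\ln t}t,\qquad\xi(t,\gamma)\ge\frac{\ln\gamma}2,\qquad|\xi(t,\lambda)|\le2A,\qquad\frac Kt\le\frac{p_0}2.$$
On $\{t_k\ge T\}$ put $\xi_k=\xi(t_k,\Lambda_k)$. On this event, (6) and the choice of $T$ give
$$V_{k+1}\le V_k-r_k^q\xi_k,\qquad\mathbb E[\xi_k\mid\mathcal F_k]\ge\mu,\qquad\mathbb P\Big(\xi_k\ge\frac{\ln\gamma}2\,\Big|\,\mathcal F_k\Big)\ge\frac{p_0}2.\tag{7}$$

*The remaining iterations.* Let $B=\max\{T^q,(T+L)^qh((T+L)/\theta)\}$. On $\{t_k<T\}$, (6) gives
$$r_k^q\le B\Delta_k^q,\qquad V_{k+1}\le B\Delta_k^q.\tag{8}$$
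On this event put $\xi_k=A$.

At every iteration we now have $|\xi_k|\le2A$, $\mathbb E[\xi_k\mid\mathcal F_k]\ge\mu$, and
$$V_{k+1}\le V_k-r_k^q\xi_k+(1+A)B\Delta_k^q.$$
Summing yields the pathwise inequality
$$\sum_{k<n}r_k^q\xi_k\le V_0+(1+A)B\sum_k\Delta_k^q.\tag{9}$$

*Proof of (b).* Take expectations in (9) and let $n\to\infty$.

*Proof of (a).* Let $\psi(v)=y(1-e^{-v/y})$. This function is increasing and concave, and $0\le\psi(v)\le v$ for $v\ge0$. Since $\psi''\le-e^{-v/y}/y$ on $[0,v]$, all $v,w\ge0$ satisfy
$$\psi(w)\le\psi(v)+\psi'(v)(w-v)-\frac{e^{-v/y}}{2y}\big((v-w)^+\big)^2.$$
Let $J_k=\mathbf 1\{t_k\ge T\}$ and $c'=p_0(\ln\gamma)^2/16$. Using (7) when $J_k=1$ and (8) when $J_k=0$, we get
$$\mathbb E[\psi(V_{k+1})\mid\mathcal F_k]\le\psi(V_k)-\frac{c'}yJ_ke^{-V_k/y}r_k^{2q}+B\Delta_k^q.$$
With $M'=V_0+BS$, summation gives
$$\mathbb E\sum_kJ_ke^{-V_k/y}r_k^{2q}\le\frac{yM'}{c'}.\tag{10}$$

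By (7) and (8) we also have $\mathbb E[V_{k+1}\mid\mathcal F_k]\le V_k+B\Delta_k^q$. Stopping when $V_k$ first exceeds $y$ gives $\mathbb P(\sup_kV_k>y)\le M'/y$. Outside that event, $e^{-V_k/y}\ge1/e$ for all $k$. So (10) and Markov's inequality give
$$\mathbb P\Big(\sum_kJ_kr_k^{2q}>\frac{y^2}2\Big)\le\Big(1+\frac{2e}{c'}\Big)\frac{M'}y.$$
Finally, (8) gives $\sum_k(1-J_k)r_k^{2q}\le(B\sum_k\Delta_k^q)^2$. The right side exceeds $y^2/2$ with probability at most $\sqrt2M'/y$. Since $M'\le(1+B)M$, (a) follows.

*Proof of (c).* Replace $r_k$ by $\min\{r_k,\varepsilon\}$. This preserves (5), does not increase $M$, and does not change $N:=\#\{k:r_k\ge\varepsilon\}$. Now $w_k=(r_k/\varepsilon)^q$ lies in $[0,1]$, and $N\le\sum_kw_k$.

Put $s=\mu/(4A^2)$. Hoeffding's lemma gives
$$\mathbb E[e^{-sw_k\xi_k}\mid\mathcal F_k]\le e^{-sw_k\mu+2A^2s^2w_k^2}\le e^{-sw_k\mu/2}.$$
Hence $\mathbb E\exp\big(s\sum_{k<j}w_k(\mu/2-\xi_k)\big)\le1$ for every $j$. By (9), $\sum_{k<j}w_k\xi_k\le C_3M\varepsilon^{-q}$ almost surely. Letting $j\to\infty$, we obtain
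$$\mathbb E\,e^{s\mu N/2}\le e^{sC_3M\varepsilon^{-q}}.$$
For $n\ge4C_3M/(\mu\varepsilon^q)$, Markov's inequality gives $\mathbb P(N\ge n)\le e^{-s\mu n/4}$, as claimed. ∎

## 4. Proof of Theorem 1

We verify the hypotheses of Propositions 4 and 5 for $r_k=\sigma(X_k)$ and $q=3$. The one-step estimates are standard (compare [1, 10]), and we include them for completeness. Clearly $\theta\Delta_k\le\Delta_{k+1}\le\gamma\Delta_k$.

*Step 1: regularity.* The values $f(X_k)$ are nonincreasing. By Assumption F and Weyl's inequality, $|r_{k+1}-r_k|\le L\Delta_k$ for a constant $L$.

Let $H_f$ be the bound on the Hessian of $f$. A step of length $\Delta_{\max}$ along $-\nabla f(X_k)$ shows that
$$\inf f\le f(X_0)-\Delta_{\max}\|\nabla f(X_k)\|+\tfrac12H_f\Delta_{\max}^2.$$
Hence $r_k\le\bar r$ for a deterministic constant $\bar r$.

*Step 2: the cubes of the radii are summable.* Write $\tau_k=\tau(g_k,H_k)$. We claim that
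$$\tau_k\ge\eta_2\Delta_k\ \Longrightarrow\ \mathrm{pred}_k\ge c_0\tau_k\Delta_k^2,\qquad c_0=\frac\kappa2\min\Big\{1,\frac{\min\{1,\eta_2\}}{\Delta_{\max}}\Big\}.\tag{11}$$
This is immediate if $\tau_k=-\lambda_{\min}(H_k)$. Otherwise both $\|g_k\|$ and $\|g_k\|/\|H_k\|$ are at least $\tau_k$. Then $\mathrm{pred}_k\ge\frac\kappa2\tau_k\min\{1,\eta_2\}\Delta_k$, which gives (11).

A successful iteration therefore decreases $f$ by at least $c_1\Delta_k^3$, where $c_1=\eta_1\eta_2c_0$. So every iteration satisfies
$$\Delta_{k+1}^3\le\theta^3\Delta_k^3+\frac{\gamma^3}{c_1}\big(f(X_k)-f(X_{k+1})\big).\tag{12}$$
Summing gives, on every sample path,
$$\sum_k\Delta_k^3\le S:=\frac{\Delta_0^3+\gamma^3(f(X_0)-\inf f)/c_1}{1-\theta^3}.$$

*Step 3: accurate models expand small radii.* Define
$$\bar H=\max\{1,H_f+\kappa_e\Delta_{\max}\},\qquad\kappa'=\kappa_e\max\{1,\Delta_{\max}\},$$
$$\zeta=\max\Big\{\eta_2,\frac{2\kappa_e}{(1-\eta_1)c_0}\Big\},\qquad K=\max\Big\{\kappa'+\bar H\zeta,\frac{\gamma\bar r}{\Delta_{\max}}\Big\}.$$
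Suppose that $Q_k$ is fully quadratic and $r_k\ge K\Delta_k$. Then $\|H_k\|\le\bar H$, and
$$\tau_k\ge\frac{\sigma(g_k,H_k)}{\bar H}\ge\frac{r_k-\kappa'\Delta_k}{\bar H}\ge\zeta\Delta_k.$$
By (11) and the choice of $\zeta$,
$$f(X_k)-f(X_k+s_k)\ge\mathrm{pred}_k-2\kappa_e\Delta_k^3\ge\eta_1\mathrm{pred}_k.$$
So the iteration is successful. Also $\gamma\Delta_k\le\gamma\bar r/K\le\Delta_{\max}$, and hence $\Delta_{k+1}=\gamma\Delta_k$.

*Step 4: conclusion.* By Step 3, $\pi_k\ge p$ on $\{r_k\ge K\Delta_k\}$. Since $\Delta_k\to0$, Proposition 4 gives $\sigma(X_k)\to0$ almost surely. This proves the conjecture.

On $\{0<r_k<K\Delta_k\}$, the lower bound for $\pi_k$ in (5) is negative. So (5) holds everywhere. Proposition 5(a) shows that $\sum_kr_k^6<\infty$ almost surely. Since $\varepsilon^6N_\varepsilon\le\sum_kr_k^6$, the choice $y=\varepsilon^3\sqrt n$ gives the tail bound in Theorem 1(a). Proposition 5(b) and (c) give Theorem 1(b). ∎

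**Remark (other update rules).** The proof also covers the following variants.

- An unsuccessful iteration may accept its step, provided $f$ does not increase. Inequality (12) is unaffected.
- A successful iteration may keep its radius when $\tau_k<\eta_3\Delta_k$, for a fixed $\eta_3$. Take $\zeta\ge\eta_3$.
- The acceptance test may use $\sigma(g_k,H_k)$ in place of $\tau_k$, provided the $H_k$ are uniformly bounded. The two quantities are then comparable.

**Remark (noisy function values).** Let Assumption F hold on all of $\mathbb R^d$. Suppose the acceptance test uses $f(X_k)-f(X_k+s_k)+e_k$, where, in the spirit of [3, 14],
$$\mathbb E[|e_k|\mid\mathcal F_k]\le\epsilon_f\Delta_k^3,\qquad\epsilon_f<c_1(1-\theta^3)/\gamma^3.$$
Suppose also that, with conditional probability at least $p\ge p_0$, the model is fully quadratic and $|e_k|\le\kappa_e\Delta_k^3$.

Then (12) holds with the extra term $\gamma^3|e_k|/c_1$, and taking expectations gives $\mathbb E\sum_k\Delta_k^3<\infty$. Step 3 holds for $r_k=\min\{\sigma(X_k),1\}$, with $3\kappa_e$ in place of $2\kappa_e$. By Proposition 5, almost surely $\sum_k\sigma(X_k)^6<\infty$, and $\sum_k\sigma(X_k)^3<\infty$ if $p>p_0$.

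## 5. Proof of Theorem 2

*The function.* For $x\ge2$ put
$$a(x)=\frac1{\sqrt x\,\ln x},\qquad\phi(x)=\frac2{\eta_2\ln x}.$$
Then $a$ is decreasing, $\phi'=-2a^2/\eta_2$, and $\phi''$ is positive and decreasing. Let $\chi$ be a smooth function with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$. Define
$$f(x,y)=\chi(x)\big[\phi(x)+a(x)(\cos y-1)\big],$$
with $f=0$ for $x\le2$. This function and each of its derivatives are bounded. Its third derivatives tend to zero as $x\to\infty$, uniformly in $y$. For $x>3$,
$$\nabla f(x,0)=(\phi'(x),0),\qquad\nabla^2f(x,0)=\operatorname{diag}(\phi''(x),-a(x)).$$

Choose $x_0>3+\Delta_{\max}$ so large that, for all $x\ge x_0$,
$$|\phi'(x)|\le a(x),\quad\phi''(x)<a(x),\quad\gamma a(x)\le\eta_2\Delta_{\max},\quad a(x+\Delta_{\max})\ge\tfrac12a(x),$$
and the second-order Taylor model at $(x,0)$ is fully quadratic for every radius up to $\Delta_{\max}$. Then $\sigma(x,0)=\tau(x,0)=a(x)$ for $x\ge x_0$. Start at $X_0=(x_0,0)$.

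*The models.* Toss independent coins with probability $p$ of heads. On heads use the second-order Taylor model. On tails use $Q_k(X_k+s)=f(X_k)+s_1$, where $s_1$ is the first coordinate of $s$. These models are $p$-accurate.

*The dynamics.* Suppose $X_k=(x_k,0)$ with $x_k\ge x_0$, and put $Z_k=\eta_2\Delta_k/a(x_k)$. There are three cases.

- On tails, the step is $(-\Delta_k,0)$. It increases $f$ and is rejected.
- On heads with $Z_k>1$, the test $\tau_k\ge\eta_2\Delta_k$ fails.
- On heads with $Z_k\le1$, let $s=(\Delta_k,0)$ and $\lambda=|\phi'(x_k)|/\Delta_k-\phi''(x_k)$. Then $\lambda>a(x_k)$, so $H_k+\lambda I$ is positive definite, and $(H_k+\lambda I)s=-g_k$. Hence $s$ is the unique global minimizer of the model on the trust region. Since $\phi''$ decreases, the actual reduction is at least $\mathrm{pred}_k$. The iteration succeeds, with $x_{k+1}=x_k+\Delta_k$ and $\Delta_{k+1}=\gamma\Delta_k$.

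By induction, all iterates lie on the $x$-axis. On success $\gamma Z_k\le Z_{k+1}\le2\gamma$, and on failure $Z_{k+1}=Z_k/\gamma$. Thus $Z_k\le\bar Z:=\max\{Z_0,2\gamma\}$.

On a successful iteration,
$$x_{k+1}^{3/2}-x_k^{3/2}\le\frac32\sqrt{x_{k+1}}\,\Delta_k\le\frac{3\Delta_k}{2a(x_{k+1})}\le\frac{3Z_k}{\eta_2}.$$
Consequently
$$x_n^{3/2}\le x_0^{3/2}+\frac3{\eta_2}Y_n,\qquad Y_n:=\sum_{k<n}Z_k\mathbf 1\{Z_k\le1\}.\tag{13}$$
Let $W_n$ be the number of heads minus the number of tails in the first $n$ tosses. Let $R_n$ be the number of $k<n$ with heads and $Z_k>1$. Then
$$\Delta_n=\Delta_0\gamma^{W_n-2R_n}.\tag{14}$$

*Part (a).* Since $Y_n\le n$, (13) gives $x_n=O(n^{2/3})$. Hence $a(x_n)\ge n^{-1/3-o(1)}$.

*Part (c).* If $p<1/2$, then (14) and the strong law of large numbers give $\sum_k\Delta_k<\infty$ almost surely. So $x_k$ has a finite limit, at which $\phi'\ne0$.

*Part (b).* Let $p=1/2$. If $R_n>0$, let $j<n$ be the last index counted in $R_n$. Then $R_n=R_j+1$, and
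$$\eta_2\Delta_j>a(x_j)\ge a(x_0+n\Delta_{\max}).$$
By (14), $2R_n\le\max_{j\le n}|W_j|+O(\ln n)$, with a deterministic implied constant. Doob's inequality now gives $\mathbb ER_n=O(\sqrt n)$.

Put $c=(\gamma+\gamma^{-1})/2-1>0$. On $\{Z_k\le1\}$ we have $\mathbb E[Z_{k+1}-Z_k\mid\mathcal F_k]\ge cZ_k$. On $\{Z_k>1\}$ we have $Z_{k+1}-Z_k\ge-\bar Z$. The $k$th coin is independent of $Z_k$, so
$$\bar Z\ge\mathbb EZ_n-Z_0\ge c\,\mathbb EY_n-\bar Z\sum_{k<n}\mathbb P(Z_k>1)=c\,\mathbb EY_n-2\bar Z\,\mathbb ER_n.$$
Thus $\mathbb EY_n=O(\sqrt n)$, and $\mathbb P(Y_{2^j}>j^22^{j/2})=O(j^{-2})$.

By the Borel–Cantelli lemma and the monotonicity of $Y_n$, almost surely $Y_n=O(\sqrt n\ln^2n)$. Then (13) gives $x_n\le n^{1/3+o(1)}$, and so $\sigma(X_n)=a(x_n)\ge n^{-1/6-o(1)}$. ∎

## 6. Proof of Theorem 3

Let $L>0$ be a Lipschitz constant of $\nabla f$, and put $r_k=\|\nabla f(X_k)\|$. Then $|r_{k+1}-r_k|\le L\Delta_k$. Here $\pi_k$ is the conditional probability that iteration $k$ succeeds.

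For each $\delta>0$, only finitely many successful iterations have $\Delta_k\ge\delta$, because each gains at least $\rho(\delta)$. Hence $\limsup_k\Delta_k\le\gamma\delta$. So $\Delta_k\to0$ on every path.

If $r_k>0$, Taylor's formula shows that a unit vector $v$ passes the decrease test whenever
$$-\frac{v^\top\nabla f(X_k)}{r_k}>z_k:=\frac{\rho(\Delta_k)/\Delta_k+L\Delta_k/2}{r_k}.$$

Let $v$ be uniform on the unit sphere. For $d\ge2$, its first coordinate $v_1$ has density proportional to $(1-t^2)^{(d-3)/2}$. So there are $C_d,c_d>0$ with
$$\mathbb P(v_1>z)\ge\tfrac12-C_dz\quad(z\ge0),\qquad\mathbb P(v_1>z)\le\tfrac12-c_dz\quad(0\le z\le\tfrac12).\tag{15}$$
The first inequality also holds for $d=1$. Under uniform polling it gives
$$\pi_k\ge1-2^{-m}-mC_dz_k.\tag{16}$$
Note that $1-2^{-m_*}=p_0$.

*Part (a).* On $\{r_k\ge\varepsilon\}$, $z_k$ tends to zero uniformly as $\Delta_k\to0$. By (1), or by (16) with $m>m_*$, we have $\pi_k\ge p_0$ there once $\Delta_k$ is small. Apply Proposition 4.

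*Part (b).* Now $z_k\ln(1/\Delta_k)$ tends to zero uniformly on $\{r_k\ge\varepsilon\}$ as $\Delta_k\to0$. So (16) again gives the hypothesis of Proposition 4.

*Part (d).* Here $z_k=(c+L/2)\Delta_k/r_k$, so (16) gives (5) with $p=1-2^{-m}$. The argument for (12), with squares in place of cubes, bounds $\sum_k\Delta_k^2$ by a constant. Apply Proposition 5 with $q=2$.

*Part (c).* Choose $b>0$ with $\rho(\alpha)\ge b\alpha/\ln(1/\alpha)$ for small $\alpha$. Let
$$f(x)=G\sqrt{1+\|x\|^2},$$
where $G>0$ is so small that $2^{1-m}c_dbA/G\ge2A^2+1$. Then $\|\nabla f\|\le G$, and the only stationary point is $0$.

Write $u_k=\ln(1/\Delta_k)$. By convexity, a direction $v$ can succeed only if $-v^\top\nabla f(X_k)>\rho(\Delta_k)/\Delta_k$. For large $u_k$, (15) therefore gives
$$\pi_k\le1-\Big(\frac12+\frac{c_db}{Gu_k}\Big)^m\le p_0-\frac{2^{1-m}c_db}{Gu_k}.$$
Since $u_{k+1}-u_k=-\ln\Lambda_k$, (2) yields
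$$\mathbb E[u_{k+1}-u_k\mid\mathcal F_k]\ge\frac{2A^2+1}{u_k}.$$
For $|z|\le A\le u/2$ we have
$$\frac1{u+z}=\frac1u-\frac z{u^2}+\frac{z^2}{u^2(u+z)}\le\frac1u-\frac z{u^2}+\frac{2A^2}{u^3}.$$
Hence there is a constant $u_*\ge2A$ such that, on $\{u_k\ge u_*\}$,
$$\mathbb E\Big[\frac1{u_{k+1}}\,\Big|\,\mathcal F_k\Big]\le\frac1{u_k}-\frac1{u_k^3}\le\frac1{u_k}-\Delta_k.\tag{17}$$

By convexity, the first $N$ iterations all fail with probability at least $2^{-mN}$. Condition on this event. Then $X_N=X_0$, and $u_N=u_0+N\ln(1/\theta)$ exceeds $u_*$ for large $N$.

Let $\nu=\inf\{k\ge N:u_k<u_*\}$. If $\nu<\infty$, then $u_\nu\ge u_*-A>0$. By (17), for all $n\ge N$,
$$\mathbb E\Big[\frac1{u_{n\wedge\nu}}+\sum_{N\le k<n\wedge\nu}\Delta_k\Big]\le\frac1{u_N}.$$
It follows that
$$\mathbb P(\nu<\infty)\le\frac{u_*}{u_N},\qquad\mathbb P\Big(\sum_{N\le k<\nu}\Delta_k\ge\|X_0\|\Big)\le\frac1{u_N\|X_0\|}.$$
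For large $N$ these two bounds sum to less than 1. So with positive probability $\sum_{k\ge N}\Delta_k<\|X_0\|$. On that event the iterates converge to a nonzero point, which is nonstationary. ∎
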